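# Exact critical law for the condensation crossover of the ideal Bose gas in a one dimensional quasi-periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Bose-Einstein crossover temperature of the Aubry-André model vanishes at the self-dual point, for every quadratic irrational frequency. On large rings the scaled canonical and grand canonical crossover temperatures equal the scaled energy gap, and in the extended phase they also equal the superfluid fraction. We prove that this common function behaves as $|\lambda-2|^{\gamma}$ times a continuous log-periodic amplitude. The exponent is strictly positive, depends only on the tail of the continued fraction, and equals $z-2$, where $z$ is the dynamical exponent. For the golden and silver means we evaluate it in closed form. The derivation uses an exact renormalization and needs no numerical input.

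*Keywords:* Bose-Einstein condensation, quasi-periodic systems, critical exponents, renormalization

## 1. Introduction

The Aubry-André (AA) model [1] has a localization transition in one dimension and has been realized with ultracold atoms [2]. Roy and Sinha [3] studied the ideal Bose gas in this potential numerically. They found that the crossover temperatures $t_{ge}$, $t_{ce}$ of the two ensembles and the gap $\Delta_0$, each divided by its value without the potential, nearly coincide. Near the critical strength $\lambda=2$ they fitted a power law, with exponents $0.38$, $0.56$ and $0.80$ for the golden, bronze and copper means.

The superfluid fraction shows similar behavior [4]. Szabó and Schneider [5] argued that it scales as $|\lambda-2|^{z-2}$, with log-periodic oscillations, when the frequency has a periodic continued fraction. They relied on numerics and on a renormalization that becomes exact only for large partial quotients. Yi *et al.* [6] recently computed $z$ for ten metallic means and posed its analytic determination as an open problem.

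On the rigorous side, Helffer and Sjöstrand [7] renormalized the critical model for large partial quotients. Buslaev and Fedotov [8] showed that minimal entire solutions give an exact renormalization within a finite dimensional family of matrices, and their construction is our starting point. Koch [9] gave a computer assisted construction of a golden mean fixed point. Koch and Kocić [10] conjectured algebraic values for its scaling factors. These works do not establish the behavior of the crossover temperature or the superfluid fraction as $\lambda\to2$.

In this work we establish that behavior for every quadratic irrational frequency $\alpha\in(0,1)$, taking the limit of large rings first. We prove the following.

i) For $\lambda\ne2$ one has $t_{ge}=t_{ce}=\Delta_0\equiv t(\lambda)$ and $t(\lambda)=\frac\lambda2\,t(4/\lambda)$. For $\lambda<2$, $t(\lambda)$ is the zero temperature superfluid fraction.

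ii) There are $\gamma>0$ and a continuous, positive, periodic function $P$ such that
$$t(\lambda)=\ell^{\gamma}\,[P(\ln\ell)+o(1)],\qquad \ell=|\ln(\lambda/2)|\to0. \tag{1}$$
Moreover $\gamma=z-2$. The exponent depends only on the tail of the continued fraction of $\alpha$, and so does $P$, up to a factor and a shift.

iii) For the golden ($m=1$) and silver ($m=2$) means, with $\epsilon=1/\alpha=m+\alpha$,
$$\gamma=\frac{\ln\mu_1}{\ln\epsilon}-2,\qquad \mu_1^2-\epsilon(\epsilon+m-1)\mu_1-\epsilon=0,\quad \mu_1>0 . \tag{2}$$

Section 2 places the AA transfer matrix in a two parameter family. Section 3 constructs the renormalization and shows that the ground state flows to a hyperbolic fixed point. Section 4 treats the Bose gas and proves i)–iii). We conclude in section 5.

## 2. Band edge of the Aubry-André model

### 2.1. Model and transfer matrices

Let $p/q$ run through the convergents of $\alpha$. On a ring of $q$ sites we take
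$$H=-\sum_l(a_{l+1}^\dagger a_l+h.c.)+\lambda\sum_l\cos(2\pi x_l)\,n_l,\qquad x_l=\frac{lp}{q}+\frac12 . \tag{3}$$
A minimum of the potential then lies on a site. For even $q$ this is the ring of [3] with relabelled sites. A discrete Fourier transform maps $H(\lambda)$ to $\frac\lambda2H(4/\lambda)$, so we assume $g=\lambda/2\le1$.

At energy $-E$ the infinite system is described by
$$\psi(x+\alpha)+\psi(x-\alpha)=(E+2g\cos2\pi x)\,\psi(x). \tag{4}$$
The ground state corresponds to the largest spectral value, $E_0\le2+2g$.

More generally, we consider equations
$$u(x+h/2)=A(x)\,u(x-h/2), \tag{5}$$
where $A:\mathbb R/\mathbb Z\to SL(2,\mathbb R)$ is analytic and homotopic to a constant. The step $h$ is always a quadratic irrational. Hence $w(x+h)-w(x)=\varphi(x)$ can be solved by Fourier series for analytic $\varphi$ of zero mean.

Let $L$ be the Lyapunov exponent of (5), and let $\rho\in\mathbb R/\mathbb Z$ be its rotation number in full turns. We write UH for uniformly hyperbolic. We use four known results.

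**(A)** The function $y\mapsto L(A(\cdot+iy))$ is convex and piecewise linear, with slopes in $2\pi\mathbb Z$. If it is positive and affine near $y=0$, then $A$ is UH [11].

**(B)** $A$ is UH exactly when $\rho$ is constant under all small perturbations of $A$ [12].

**(C)** Let $A$ be sufficiently close in a complex strip to a constant matrix, where the required closeness depends on the strip, on $h$ and on the norm of the constant. If $2\rho\in\mathbb Z+h\mathbb Z$, then a real analytic periodic or antiperiodic matrix conjugates $A$ to a constant [13]. If the nearby constant is unipotent and $\rho=0$, no resonance occurs, and the conjugacy tends to the identity with the perturbation [13, 14].

**(D)** At $\lambda=2$ the infinite chain has no $\ell^2$ eigenvector, for any irrational frequency and any phase [15].

### 2.2. A two parameter family

Consider matrices $A=A_0+A_c\cos2\pi x+A_s\sin2\pi x$ of the above kind, with $\mathrm{tr}A_c=2g$ and $\mathrm{tr}A_s=0$. This is a real form of the family in [8]. Each such matrix is conjugate, by a constant in $SL(2,\mathbb R)$, to exactly one matrix
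$$A=\begin{pmatrix}\cosh^2r\,(E+2g\cos2\pi x)&-b+2ga\sin2\pi x\\ b+2ga\sin2\pi x&\sinh^2r\,(E-2g\cos2\pi x)\end{pmatrix}, \tag{6}$$
where
$$a=\sinh r\cosh r,\qquad b^2+a^2(E^2-4g^2)=1 .$$

To see this, regard $\det$ as a quadratic form of signature $(2,2)$. The condition $\det A=1$ says that $A_0,A_c,A_s$ are orthogonal, with $\det A_c=\det A_s=d$ and $\det A_0=1-d$.

Suppose $d>0$. The signature forces $d\ge1$, while the reverse Cauchy–Schwarz inequality in $A_s^\perp$, applied to $I$ and $A_c$, gives $d\le g^2$. Then $A$ is conjugate to the rotation by $\pm2\pi x$, which is not homotopic to a constant.

So $d\le0$, and we can diagonalize $A_c$. Orthogonality gives the diagonal of (6). The off-diagonal entries $-b_1+y_1\sin2\pi x$ and $b_2+y_2\sin2\pi x$ satisfy
$$b_1y_2=b_2y_1,\qquad y_1y_2=4g^2a^2,\qquad b_1b_2+a^2(E^2-4g^2)=1 .$$
Thus $(b_2,y_2)$ is a positive multiple of $(b_1,y_1)$, and a diagonal conjugation makes them equal. This reduction is analytic in $A$, and it applies equally to first order deformations.

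We call the surface of matrices (6) $M_g$. Its line $r=0$, $b=1$ consists of the AA matrices of (4). The mirror map $(r,b)\to(-r,-b)$ preserves $L$ and reverses $\rho$.

Large values of $|r|$ are handled by a factorization. For $a>0$ put
$$\sinh s_1=\frac1{2a},\qquad \sinh s_2=2ga,\qquad (aE,b)=\cosh s_2\,(\cos\varphi,\sin\varphi).$$
Let $K_j=\mathrm{diag}(e^{s_j/2},e^{-s_j/2})$, and let $R(\cdot)$ denote a rotation. Then
$$A=B_+B_-,\qquad B_+=K_1R(\tfrac\varphi2+\pi x)K_2,\qquad B_-=K_2R(\tfrac\varphi2-\pi x)K_1. \tag{7}$$
The *partner* $A'(x)=B_-(x+h/2)B_+(x-h/2)$ is conjugate to $A$ and has the form (6) with $a'=-1/(4ga)$. It has the same $L$, and its rotation number differs by $h/2$. For $a<0$ we use the mirror map.

One of $A,A'$ therefore satisfies $4ga^2\le1$. For that matrix, every term of (6) except $E\cosh^2r$ is bounded by an absolute constant, and the $x$ dependent terms are $O(\sqrt g)$. If $|E|\cosh^2r$ is large, a fixed cone is invariant, so $L$ is large and $2\rho=0$. We obtain two facts.

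**(E)** At fixed $g$, large $L$ implies $2\rho\in\{0,\pm h\}$ mod 1. If also $\rho=0$, then $|r|$ is small.

**(F)** If $L=0$, then $A$ or $A'$ is within $O(\sqrt g)$ of a constant of bounded norm.

For large $|y|$ we have $L(A(\cdot+iy))=\ln g+2\pi|y|$. Since $\ln g\le0$, (A) shows that $L>0$ exactly on the UH part of $M_g$. As $L$ is upper semicontinuous, it is continuous on $M_g$.

### 2.3. The edge curve

Define a vector field $Y=\partial_\tau$ on $M_g$ by $\dot r=0$, $\dot E=-b$, $\dot b=a^2E$. Then
$$\dot A=\tfrac12(\Omega_1A+A\Omega_2),\quad \Omega_1=\begin{pmatrix}0&-\cosh^2r\\ \sinh^2r&0\end{pmatrix},\quad \Omega_2=\begin{pmatrix}0&-\sinh^2r\\ \cosh^2r&0\end{pmatrix}. \tag{8}$$
Along $Y$, the product $A(x+h)A(x)$ turns every direction counterclockwise at a strictly positive rate. The same holds for all tangent vectors in a cone around $Y$, including those that change $g$. So $\rho$ is nondecreasing along this cone.

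For $r\ne0$ the orbit of $Y$ is an ellipse, and by (7) $\rho$ increases by one around it. Hence $\rho=0$ on a single closed arc, possibly a point. By (B), the interior of this arc is UH and $L=0$ at its ends.

Let $\Gamma_g$ consist of the final points of these arcs, together with the AA matrix at $E=E_0$. We call it the *edge curve*. By the cone property it is locally a Lipschitz graph over $(g,r)$. Thus $r\in\mathbb R$ parametrizes $\Gamma_g$, and the set $\{\rho=0\}$ is connected.

Let $d$ be the flow time from a point of an arc to its nearest end. On compact sets, and for $d\le1$,
$$L\ge c\,d,\qquad L\ge c'\sqrt d . \tag{9}$$
Here $c'$ also depends on a lower bound for the length of the arc.

To prove (9), complexify $\tau$ as in [16]. Strict monotonicity and the Schwarz lemma show that $A$ is UH, with $L\ge c|\mathrm{Im}\,\tau|$, for small $\mathrm{Im}\,\tau\neq0$. So $L$ is positive and harmonic off the real axis and across the open arc. Harnack's inequality gives the first bound. For the second, place the end at $\tau=0$ and the arc on $\tau<0$, and compare $L$ with $\mathrm{Re}\sqrt{-\tau}$ in a slit disc.

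## 3. Exact renormalization of the band edge

### 3.1. Minimal solutions

We need the construction of [8] in the following form. Write $y=\mathrm{Im}\,x$ and $\zeta=e^{2\pi ix}$. Near $\zeta=0$, the matrix $\zeta A/g$ is close to a rank one projection. The contraction principle therefore gives two invariant line fields, holomorphic in $\zeta$. After solving one scalar difference equation we obtain a matrix solution of (5),
$$F(x)=V(\zeta)\,\mathrm{diag}(f,1/f),\qquad f(x)=e^{(-i\pi x^2+x\ln g)/h}, \tag{10}$$
with $V$ holomorphic at $0$ and $\det V=1$. Its complex conjugate $\bar F$ serves for $y\to-\infty$. Note that
$$\frac{f(x+\frac12)}{f(x-\frac12)}=\tilde g\,e^{-2\pi ix/h},\qquad \tilde g=g^{1/h}. \tag{11}$$

An entire solution of (5) has $h$-periodic coordinates in these frames. It is called *minimal* if they are bounded at both ends. Since $|f|\asymp e^{2\pi y\,\mathrm{Re}\,x/h}$, this is equivalent to exponential type in the strip $|\mathrm{Re}\,x|\le h/2$ together with the bound $O(e^{\pi|y|})$ on its boundary.

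Equation (5) defines a vector bundle on $\mathbb C/h\mathbb Z$, and the two frames extend it to the Riemann sphere. Minimal solutions are its global sections. By the Birkhoff–Grothendieck theorem the bundle is $\mathcal O(k)\oplus\mathcal O(-k)$ for some $k\ge0$. The condition $k=0$ is open, and under it the sections depend analytically on parameters.

If $k=0$, choose a real basis $\Psi$ of minimal solutions with $\det\Psi=-1$, and put
$$\tilde A(x/h)=\Psi(x+\tfrac12)^{-1}\Psi(x-\tfrac12). \tag{12}$$
By (11), $\tilde A$ is a trigonometric polynomial of degree one, with trace $\text{const}+2\tilde g\cos2\pi x$. Lifting (5) and (12) to the universal cover shows that it is homotopic to a constant. Its normal form defines the renormalization $\mathcal R_hA\in M_{\tilde g}$, whose step is $1/h$.

The growth and the winding of $\Psi$ along the real axis can be computed from either (5) or (12). Comparing the two gives
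$$L(\tilde A)=\frac{L(A)}h,\qquad \rho(\tilde A)=\frac{\rho(A)+j}{h}\ \text{ mod }1. \tag{13}$$
The integer $j$ is constant along continuous families when $\rho(A)$ is lifted continuously.

### 3.2. Invariance of the edge curve

We must exclude $k\ge1$ on the edge curve, so suppose $k\ge1$. Take the section of $\mathcal O(k)$ with all its zeros at the upper end, and multiply it by $e^{-i\pi kx/h}$. The result $\chi$ is entire and nowhere zero. Its coordinates at the two ends are asymptotic to nonzero constant vectors times $e^{\pm i\pi kx/h}$. The determinant
$$W=\det\big(\chi(x+\tfrac12),\chi(x-\tfrac12)\big)$$
is $h$-periodic and $O(e^{2\pi(1-k)|y|/h})$.

If $W\equiv0$, the scalar ratio of $\chi(x+\frac12)$ to $\chi(x-\frac12)$ is entire, zero free and $h$-periodic. By (11) it is a monomial in $e^{2\pi ix/h}$. Its coefficient has argument $\pi k/h$ from one end and $-\pi k/h$ from the other, which is impossible for irrational $h$.

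Hence $k=1$ and $W$ is a nonzero constant. By uniqueness $\chi$ can be taken real. Constancy of $W$ makes $\chi(x+1)+\chi(x-1)$ an entire $h$-periodic multiple of $\chi(x)$, and (11) identifies the factor. For some real $\tilde E$,
$$\chi(x+\tfrac h2)=-A(x)\chi(x-\tfrac h2),\qquad \chi(x+1)+\chi(x-1)=\Big(\tilde E+2\tilde g\cos\frac{2\pi x}h\Big)\chi(x). \tag{14}$$
In vertical strips, $|\chi|\le Ce^{(2|\mathrm{Re}\,x|-1)\pi|y|/h}$. We now rule this out in two cases.

*AA matrices with $E\ge-2-2g$, for any $h>0$.* We use the positivity of the AA operator along the imaginary axis, which is familiar from the relativistic Toda chain [17]. Here $\chi(x)=(\phi(x+\frac h2),-\phi(x-\frac h2))$, where
$$\phi(x+h)+\phi(x-h)+(E+2g\cos2\pi x)\phi(x)=0 .$$
Since $V=I+O(\zeta)$ in this case, $|\phi|\le Ce^{(2|\mathrm{Re}\,x|-h-1)\pi|y|/h}$.

Multiply the equation by $\overline{\phi(-\bar x)}$, integrate along the imaginary axis, and shift the contours by $\mp h/2$. With $I_s=\int|\phi(s+iy)|^2dy$, this gives
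$$I_{h/2}+I_{-h/2}+\int(E+2g\cosh2\pi y)|\phi(iy)|^2dy=0 .$$
Another shift gives $2I_0\le I_{h/2}+I_{-h/2}$. These relations force $\phi=0$, a contradiction. So $k=0$ on this half line.

Now let $E\to+\infty$, where $\rho(A)=0$ and $L\to\infty$. By (E) and (13), $2j/h\in\{0,\pm1/h\}$ mod 1. Therefore $j=0$ on the whole half line, with $\rho(A)$ taken in $[0,\frac12]$.

*Any $A\in M_g$ with $\rho=0$, for $h<1$.* Form the matrix with rows $\chi(x\pm\frac12)^T$. By (14) and the growth bound, it is a basis of minimal solutions, in the variable $x/h$, for the AA matrix with parameters $\tilde g,\tilde E$ and step $1/h$. Its monodromy (12) is conjugate to $-A(x+\frac12)$, which has rotation number $\frac12$.

If $\tilde E\ge-2-2\tilde g$, the previous case puts that rotation number in $[0,h/2]$. Otherwise (13) makes it $h(j+\frac12)$, which is irrational. Both alternatives are contradictory, so again $k=0$.

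Thus, for $h<1$, $\mathcal R_h$ is analytic near the connected set $\{\rho=0\}$, and $j=0$ there. Points of $\Gamma_g$ are the points with $\rho=0$ that are limits of points with small positive $\rho$. Hence
$$\mathcal R_h\Gamma_g\subset\Gamma_{\tilde g}.$$

This image is bounded. Indeed, $B_-(x)\Psi(x-\frac h2)=B_+(x)^{-1}\Psi(x+\frac h2)$ is a minimal basis for the partner $A'$. Its monodromy is $-\tilde A(x-\frac12)$, which has the same $|r|$ as $\tilde A$. As $|r|\to\infty$ on $\Gamma_g$, the partner accumulates only on AA matrices with $L=0$ and on their mirror images. The map $\mathcal R_h$ is defined and continuous near those matrices.

### 3.3. Change of area

The area form $\omega=da\wedge d\tau$ satisfies
$$\mathcal R_h^*\,\omega=-\omega/h . \tag{15}$$
This accounts for the product of eigenvalues noticed in [10]. We prove it with an infinitesimal dressing transformation [18]. By analyticity it suffices to work near an AA matrix with $E>E_0$, where $A$ is UH and $dL(Y)\ne0$.

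Let $\Phi(x)$ be the difference of the unstable and stable projections, and write
$$\delta w=w(x+\tfrac h2)A-A\,w(x-\tfrac h2).$$
Then $\delta\Phi=0$, and $dL(\dot A)=\frac12\int\mathrm{tr}[\Phi(x+\frac h2)\dot AA^{-1}]\,dx$. Split $\Phi=\Phi_++\Phi_-$ into positive and negative frequencies, giving half of its mean $\Phi_0$ to each. Define
$$X=i\,\delta\Phi_+=-i\,\delta\Phi_- .$$
The two expressions show that $X$ is real and of degree one, with $\dot A_c=-\frac12[\Phi_0,A_s]$ and $\dot A_s=\frac12[\Phi_0,A_c]$. So $X$ defines a tangent vector to $M_g$. Since it is a coboundary, $dL(X)=0$.

Put $\varphi_0=(\Phi_0)_{12}-(\Phi_0)_{21}$. The variation of the eigenvalue $2g\cosh^2r$ of $A_c$ gives $dr(X)=-\varphi_0/4$. Equation (8) gives $dL(Y)=\frac14\varphi_0\cosh2r$. Hence $da(X)=-dL(Y)$, and therefore $\omega(X,\cdot)=-dL$.

The corresponding section for $\tilde A$ is $\tilde\Phi(x/h)=-\Psi^{-1}\Phi\Psi$. Thus
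$$\dot\Psi=i(\Phi_+\Psi+\Psi\tilde\Phi_+)=-i(\Phi_-\Psi+\Psi\tilde\Phi_-)$$
is entire, has minimal growth, and solves the linearization of (5) along $X$. It differs from the true variation of $\Psi$ only by a constant change of basis. Inserting it in (12) gives $D\mathcal R_hX=-\tilde X$. Together with $L(\tilde A)=L(A)/h$, this proves (15).

### 3.4. Fixed point at the self-dual coupling

The quantities $L$, $\rho$ and the edge curve depend on the step only modulo one. We can therefore apply $\mathcal R_{\alpha_0},\mathcal R_{\alpha_1},\dots$ in turn, where $\alpha_0=\alpha$ and $\alpha_{k+1}$ is the fractional part of $1/\alpha_k$. This sequence is eventually periodic.

Let $\mathcal F$ be the composition over two periods, and let $\eta>2$ be the corresponding product of the $1/\alpha_k$. Near $\{\rho=0\}$, the map $\mathcal F$ multiplies each of $\ell=-\ln g$, $L$, $\rho$ and $\omega$ by $\eta$.

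In the rest of this subsection $g=1$. On $\Gamma_1\simeq\mathbb R$, the map $\mathcal F$ is bounded. It is also increasing, since it is the square of a locally injective map.

*No arc of section 2.3 is a single point.* Suppose otherwise. By mirror symmetry, the nondegenerate arcs around $r=0$ fill a bounded interval of $r$. Let $G$ be the union of their interiors. It is a connected component of $\{L>0\}$, and $\mathcal F(G)\subset G$ by (E).

The sets $G\cap\{c\le L\le C\}$ are compact, so $\mathcal F:G\to G$ is a proper local diffeomorphism and is onto. The area $\mathcal A(\delta)$ of $G\cap\{L<\delta\}$ then satisfies $\mathcal A(\eta\delta)\le\eta\mathcal A(\delta)$. This gives $\mathcal A(\eta^{-n})\ge c\eta^{-n}$.

On the other hand, by (9) each arc meets $\{L<\delta\}$ in a length that is $O(\delta)$ uniformly in $r$, and $O(\delta^2)$ for each $r$. Dominated convergence gives $\mathcal A(\delta)=o(\delta)$, a contradiction.

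*Every fixed point $A_*\in\Gamma_1$ attracts along $\Gamma_1$.* Let $\mu$ be the spectral radius of $D\mathcal F(A_*)$. Suppose $\mu<K<\eta^2$ for some $K>1$. A point of the arc at distance $cK^{-n}$ from $A_*$ then stays near $A_*$ for $n$ steps. By (9), its Lyapunov exponent after these steps is at least $c\,\eta^nK^{-n/2}$. This is unbounded in $n$, which is impossible.

Hence $\mu\ge\eta^2$. By (15), $A_*$ is a saddle whose other eigenvalue has modulus $\eta/\mu<\frac12$. Both $L$ and $\rho$ vanish on its local stable manifold, because $\mathcal F$ multiplies them by $\eta$. The arc is nondegenerate, so near $A_*$ the set $\{L=\rho=0\}$ is $\Gamma_1$. Thus $\Gamma_1$ is the local stable manifold.

A bounded increasing map of $\mathbb R$ whose fixed points all attract has exactly one fixed point, and that point attracts every orbit. We conclude that *the critical AA ground state flows exponentially fast to a saddle $A_*$, with eigenvalues $\mu\ge\eta^2$ and $\eta/\mu$.*

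The AA line crosses $\Gamma_1$ transversally. An energy $E=E_0-\delta$ therefore leaves the neighborhood of $A_*$ after $\ln(1/\delta)/\ln\mu+O(1)$ steps, at a point where $\rho$ is of order one. So the integrated density of states $2\rho$ satisfies
$$2\rho(E_0-\delta)\asymp\delta^{1/z},\qquad z=\frac{\ln\mu}{\ln\eta}. \tag{16}$$
This identifies $z$ as the dynamical exponent.

### 3.5. The edge in the extended phase

Let $g<1$ and $A\in\Gamma_g$. Renormalization drives the coupling to zero, so by (F) and (C) some iterate of $A$ is reducible to a constant. Since $L=\rho=0$, composing the conjugacy with a rotation $R(\pi jx)$ makes the conjugacy periodic and the constant unipotent.

That iterate thus has a periodic, analytic, nowhere vanishing solution of (5). The formula $u(x)=\Psi(x)\tilde u(x/h)$ carries such a solution back to $A$. Completing it to a basis and solving a scalar equation gives a periodic analytic $Z$ with
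$$Z(x+\tfrac h2)^{-1}A(x)Z(x-\tfrac h2)=\begin{pmatrix}1&\kappa\\0&1\end{pmatrix}.$$

Now perturb $A$ by $\delta\dot A$, and let $\beta$ be the mean of the lower left entry of $Z(x+\frac h2)^{-1}\dot AZ(x-\frac h2)$. One averaging step and a diagonal rescaling bring the perturbed matrix to
$$I+\sqrt\delta\begin{pmatrix}0&\kappa\\ \beta&0\end{pmatrix}+O(\delta).$$
It follows that
$$\Theta=L^2-4\pi^2\rho^2$$
is differentiable on $M_g$ at $A$. Its differential $\xi$ is given by $\xi(\dot A)=\kappa\beta$, and it has three properties.

- By the last part of (C), $\xi$ is continuous in $(g,r)$ for $g<1$.
- By (9), $|\xi|\ge c$ at all edge points with $g<1$ near $A_*$.
- On compact sets, $-\xi(Y)\ge c|\xi|$. Indeed, $\xi\le0$ on the cone around $Y$, since otherwise UH points with $\rho=0$ would lie beyond the edge.

For the AA matrix, the periodic solution gives an analytic solution $\psi$ of (4) at $E_0$. It can be taken strictly positive: $|\psi|$ is also a ground state, and a zero of $|\psi|$ would propagate along a dense orbit. Taking $Z$ triangular before the scalar equation is solved, we find
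$$\kappa=-\int_0^1\frac{dx}{\psi(x)\psi(x+\alpha)},$$
and $\beta=-\int\psi^2$ for a variation of $E$. Thus
$$\frac1{D}\equiv\int_0^1\psi^2dx\int_0^1\frac{dx}{\psi(x)\psi(x+\alpha)}=-\xi(Y). \tag{17}$$
This is the lattice form of Leggett's expression for the superfluid fraction [19].

## 4. Ideal Bose gas near the self-dual point

### 4.1. Crossover temperature and superfluid fraction

Fix $\lambda<2$ and put $\phi_l=\psi(x_l)$ on the ring (3). Since $|\alpha-p/q|<q^{-2}$,
$$\langle\phi v,(H+E_0)\phi v\rangle=\sum_l\phi_l\phi_{l+1}|v_{l+1}-v_l|^2+\frac1{q^2}\sum_l[c_qw(x_l)+o(1)]\,\phi_l^2|v_l|^2,$$
where $w$ is a fixed analytic function and $|c_q|\le1$.

Place the sites on a circle of length one, with spacings proportional to $1/(\phi_l\phi_{l+1})$. The first sum is then a multiple of the Dirichlet integral of the linear interpolant of $v$. The $x_l$ equidistribute uniformly in every long block of sites. So the weights in the norm and in the second sum converge weakly to constants, and the second sum only produces a common shift of the low levels.

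Compactness of $H^1$ in the continuous functions and the min-max principle now give the low spectrum. With a boundary twist $\theta$,
$$q^2[\varepsilon_j(\theta)-\varepsilon_0(0)]\ \longrightarrow\ D\,(2\pi n+\theta)^2,\qquad n\in\mathbb Z, \tag{18}$$
where both sides are arranged in increasing order. Comparison with the free ring also gives $q^2(\varepsilon_j-\varepsilon_0)\ge cj^2$ at $\theta=0$.

Hence the superfluid fraction $q^2[\varepsilon_0(\theta)-\varepsilon_0(0)]/\theta^2$, for fixed $0<\theta<\pi$, tends to $D$. By duality, the scaled gap tends to
$$t(\lambda)=D(\lambda)\quad(\lambda<2),\qquad t(\lambda)=\tfrac\lambda2D(4/\lambda)\quad(\lambda>2). \tag{19}$$

Now take $N$ bosons at fixed filling, and write the temperature as $T=4\pi^2t(\lambda)N\vartheta/q^2$. The bound $cj^2$ lets us pass to the limit in the sums over levels, and in their temperature derivatives.

In the grand canonical ensemble the number equation becomes $\vartheta\sum_n(n^2+w^2/\pi^2)^{-1}=1$, where $w$ parametrizes the chemical potential. This gives
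$$\pi^2\vartheta=w\tanh w,\qquad \frac{N_0}N=\frac{\tanh w}{w},\qquad \Big|\frac{d\ln N_0}{d\vartheta}\Big|=\frac{\pi^2(\sinh2w-2w)}{w\tanh w\,(\sinh2w+2w)} .$$
The last quantity is the crossover indicator of [3]. It starts as $\frac{\pi^2}3(1+w^2/5+\dots)$ and vanishes at infinity, so it has an interior maximum.

In the canonical ensemble the excited occupations are independent geometric variables, conditioned on their sum being at most $N$. So $1-N_0/N$ converges in law to $\vartheta\mathcal X$ conditioned on $\vartheta\mathcal X\le1$. Here $\mathcal X=\sum_{n\neq0}\mathcal X_n/n^2$, with independent unit exponential variables $\mathcal X_n$.

The limiting variance is continuous and positive, and it vanishes as $\vartheta\to0$. It also vanishes as $\vartheta\to\infty$. Indeed, separating $k$ terms of the sum gives
$$\mathrm{Prob}(\mathcal X\le sx)\le(1+o(1))\,s^k\,\mathrm{Prob}(\mathcal X\le x)\qquad(x\to0)$$
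for every $k$ and every $s<1$. So the variance also has an interior maximum.

We define each crossover temperature by the first location of the maximum of its limiting curve. As functions of $\vartheta$, both curves are independent of $\lambda$. Therefore $t_{ge}=t_{ce}=\Delta_0=t(\lambda)$, which proves i).

### 4.2. Power law and log-periodic amplitude

Start from the AA edge matrix with small $\ell>0$, and apply the steps that precede the periodic part of the continued fraction. Call the result $A_0$, and let $A_k=\mathcal F^kA_0$. The couplings are $\ell_k=\eta^k\ell_0$, where $\ell_0$ is a fixed multiple of $\ell$. Fix a small $\ell_*$, and choose $n$ so that $\sigma=\ell_n\in[\ell_*/\eta,\ell_*]$.

By section 3.4, the orbit is near $A_*$ after a bounded number of steps. The edge curves depend on $\ell$ in a Lipschitz way, so from then on
$$|r_{k+1}-r_*|\le\tfrac12|r_k-r_*|+C\ell_k .$$
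Hence
$$\mathrm{dist}(A_k,A_*)\le C(2^{-k}+\ell_k),\qquad 0\le k\le n. \tag{20}$$

Since $\Theta\circ\mathcal F=\eta^2\Theta$, the differentials along the orbit obey the exact recursion
$$\xi_k=\eta^{-2}\,\xi_{k+1}\,D\mathcal F(A_k). \tag{21}$$
At $A_*$, this backward step multiplies the two eigencomponents $\xi^u$ and $\xi^s$ by $\mu/\eta^2\ge1$ and $1/(\eta\mu)<\frac18$. We must show that $\xi^u$ is actually present.

Fix a small $\delta$. In a sufficiently small neighborhood of $A_*$, a backward step acts in one of two ways.

- If $|\xi^u|\le\delta|\xi^s|$, it at least halves $|\xi|$.
- Otherwise, it at least halves $|\xi^s/\xi^u|$ until this ratio is below $\delta$, where it then stays.

By section 3.5, $|\xi_n|\le C$, because $\sigma$ ranges over a compact set, while $|\xi_k|\ge c$ throughout. So the first alternative can occur only a bounded number of times. After a bounded number of backward steps we therefore have $|\xi^s|\le\delta|\xi^u|$. The errors (20) are summable, so
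$$|\xi_0|\asymp(\mu/\eta^2)^n. \tag{22}$$

The same argument applies to every edge point sufficiently close to $A_*$. The edge curve is tangent to $\ker\xi$, since $\Theta$ vanishes on it. It is therefore nearly parallel to the stable direction, and $\mathcal F$ contracts it. Consequently, for fixed $j$, the matrix $A_{n-j}$ converges as $n\to\infty$. The convergence is uniform in $\sigma$, and the limit does not depend on the initial steps.

Put $M_k=D\mathcal F(A_k)/\mu$, and split the product $M_{n-1}\cdots M_0$ into its first $j$ factors, its last $j$ factors and the rest.

- The first $j$ factors converge to those along the critical orbit.
- The last $j$ factors, and $\xi_n$, converge to continuous functions of $\sigma$.
- By (20), the middle product is within $O(2^{-j})+o(1)$ of the rank one projection on the unstable direction.

Let $n\to\infty$ and then $j\to\infty$. We find that $(\eta^2/\mu)^n\xi_0$ converges uniformly to a fixed covector times a continuous function of $\sigma$. This function depends only on $\mathcal F$, and by (22) it does not vanish.

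Finally, pull the covector back through the initial steps, and use (17) together with $-\xi(Y)\ge c|\xi|$. Since $\eta^n=\sigma/\ell_0$, we obtain (1) for $\lambda<2$, with $P$ of period $\ln\eta$ and
$$\gamma=\frac{\ln\mu}{\ln\eta}-2=z-2\ge0 . \tag{23}$$
Equation (19) extends (1) to $\lambda>2$.

It remains to show that $\gamma>0$. Normalize $\int\psi^2=1$. Jensen's inequality in (17) gives
$$D\le\exp\Big(2\int\ln\psi\Big)\le\Big(\int\psi\Big)^2 .$$
If $\gamma=0$, then $D$ stays bounded below, so $\psi$ has a nonzero weak limit point in $L^2$ as $g\to1$. The Fourier coefficients of this limit form an $\ell^2$ eigenvector of the critical chain, which contradicts (D). This completes the proof of ii).

### 4.3. Exponents for the golden and silver means

Let $\epsilon=1/\alpha=m+\alpha$. By uniqueness, $A=A_*$ is fixed by the single step $\mathcal R_\alpha$. By (15), the eigenvalues of this step satisfy $\mu_1\mu_2=-\epsilon$. Also $\mu_1=\sqrt\mu\ge\epsilon^2$, where the sign is positive because the two sides of $\Gamma_1$ are preserved. We compute $\mu_1+\mu_2$ with a fixed point formula of Atiyah–Bott and Ruelle type [20].

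Choose $\Psi$ so that $\tilde A=A$. The lattice $\Lambda=\mathbb Z+\alpha\mathbb Z$ acts on $\mathbb C\times\mathbb C^2$ by
$$U_1(x,v)=(x+1,v),\qquad U_\alpha(x,v)=(x+\alpha,A(x+\tfrac\alpha2)v).$$
With $x'=\alpha(x-\frac m2)$ and the Pauli matrix $\sigma_x$, define
$$S(x,v)=(x',\Psi(x')v),\qquad \Pi(x,v)=(-x,\sigma_xv).$$
Equations (5) and (12) give $SU_\kappa=U_{\alpha\kappa}S$ for $\kappa\in\Lambda$. The identity $\sigma_xA(-x)\sigma_x=A(x)^{-1}$ gives $\Pi U_\kappa=U_{-\kappa}\Pi$.

*The cohomology.* Let $\mathcal E$ be the space of entire traceless matrix functions. The cohomology of $\Lambda$ with values in $\mathcal E$ is computed by a complex $\mathcal E\to\mathcal E^2\to\mathcal E$. The equation $w(x+1)-w(x)=\varphi$ is always solvable in entire functions. Therefore $H^2=0$, and $H^1$ consists of the periodic entire deformations $\dot A$ modulo those of the form $\delta w$.

Near $\zeta=0$, write the equation $\delta w=\dot A$ in the frame $V$. Its off-diagonal entries have unique solutions, given by Neumann series. Its diagonal part is solvable by Laurent series, up to one constant.

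Subtracting $\delta w$, where $w$ is a global function with the resulting principal parts at both ends, reduces $\dot A$ to degree one. The same equations show that $w$ is constant whenever $\delta w$ has degree one. Hence $H^0=0$, and $H^1$ has a basis consisting of the two directions of $M_1$, the change of $g$, and the translation in $x$.

On $H^1$, pullback by $S$ is the linearized renormalization, with eigenvalues $\mu_1,\mu_2,\epsilon,\epsilon$. Pullback by $\Pi$ reverses the translation and fixes the other three directions.

*The traces.* On the complex, each of $S$ and $\Pi S$ acts by a matrix of weighted composition operators, whose affine maps have slope $\pm\alpha$. These operators are trace class on the Bergman space of a large disc. The trace of each is $\mathrm{tr}\,\mathrm{Ad}$ of the fiber map at its fixed point, divided by $1\mp\alpha$ [20].

These operators enlarge the radius of analyticity. So their generalized eigenspaces for nonzero eigenvalues consist of entire functions and split off from $\mathcal E$. By Lidskii's theorem, the alternating trace on the complex equals the alternating trace on cohomology.

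The cochain maps follow from $\alpha\cdot1=\alpha$ and $\alpha\cdot\alpha=1-m\alpha$. In degrees zero and two they are single operators with opposite signs. Their fixed points agree modulo $\Lambda$, since $m\alpha=(1-\alpha)(1+\alpha)$, so their traces cancel. In degree one the diagonal is $\mp$ a sum of $m$ operators, one for each of the $m$ fixed points on $\mathbb C/\Lambda$. Hence
$$(1-\alpha)(\mu_1+\mu_2+2\epsilon)=-\sum_x\mathrm{tr}\,\mathrm{Ad}\,S_x,\qquad (1+\alpha)(\mu_1+\mu_2)=\sum_x\mathrm{tr}\,\mathrm{Ad}\,(\Pi S)_x . \tag{24}$$

*The cases $m=1,2$.* Here $S$ has exactly $m$ fixed points among the four points of $\frac12\Lambda/\Lambda$, on which $\Pi$ acts trivially. So the two sums in (24) run over the same points.

At such a point, $\Pi_x$ is an involution with eigenvalues $\pm1$. Because $H^0=0$, it commutes with $S_x$ up to a sign, and the sign is the same at all the points. Anticommutation would make every term of the second sum equal to $-1$, which contradicts $\mu_1+\mu_2>0$.

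The two fiber maps are therefore simultaneously diagonal. If $s$ is the ratio of the eigenvalues of $S_x$, the two traces are $1\pm(s+1/s)$, and they add up to $2$. Subtracting the equations in (24) gives
$$\mu_1+\mu_2=\epsilon(\epsilon+m-1).$$
Together with $\mu_1\mu_2=-\epsilon$, this proves iii). Explicitly,

| $\alpha$ | $\mu_1+\mu_2$ | $\gamma$ from (2) | numerical $z-2$ from [6] |
|---|---|---|---|
| $(\sqrt5-1)/2$ | $(3+\sqrt5)/2$ | $0.3740$ | $0.375\pm0.004$ |
| $\sqrt2-1$ | $4+3\sqrt2$ | $0.4315$ | $0.431\pm0.001$ |

The last column quotes the fidelity susceptibility estimates of [6]. The golden mean value also agrees with the fit $0.38$ of [3], and $\mu_1^3=30.790\ldots$ is the scaling factor conjectured by Koch and Kocić [10].

## 5. Conclusion

On large rings, one function $t(\lambda)$ governs the condensation crossover in both ensembles, the ground state gap and, in the extended phase, the superfluid fraction. For every quadratic irrational frequency it vanishes at the self-dual point according to (1), with $\gamma=z-2>0$. This proves and sharpens the power law fitted in [3] for three frequencies, and it establishes the scaling form proposed in [5] with no restriction on the size of the partial quotients.

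We have not shown that the amplitude $P$ is nonconstant, although the numerics of [5] indicate that it is. For the bronze and copper means, $\gamma$ is determined by (23) and constrained by (24), but we have not evaluated it. Frequencies with nonperiodic continued fractions, and the window in which the ring is no longer than $1/\ell$, are not treated here.
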